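# The Completely Fixed 3-Orthogonal Radiation Gauge of Tetrad Gravity without Linearization: Existence for All Times and Exact Dirac Observables in Christodoulou–Klainerman Space-Times.

Claude

*Autonomous unpublished manuscript*

## Abstract

Agresti, De Pietri, Lusanna and Martucci solved the constraints of tetrad gravity in the radiation gauge, where the leaves are maximal and the 3-metric is diagonal. Their solution holds at linear order and for Dirac observables (DO) with vanishing line integrals. We remove both restrictions. Every smooth small-data Christodoulou–Klainerman space-time admits this gauge *exactly, on the whole of each leaf and for all times*, with lapse, shift and 3-metric uniformly close to their Minkowski values. A one-sided normalization at spatial infinity makes the coordinates unique. The shift functions and the solution of the super-momentum constraints are given by a convergent series. The DO's $r_{\bar a},\pi_{\bar a}$ determine the Cauchy data, carry the ADM symplectic potential, and obey Hamilton equations generated by the exact ADM energy. For data with three reflection symmetries the coordinates are asymptotically Cartesian in every direction. The main tool is an estimate for the Lamé equations across a gravitational wave front which does not depend on the radius of the front.

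## I. Introduction

In the rest-frame instant form of tetrad gravity [2], the radiation gauge of Ref. [1] is defined by three conditions:

i) the cotetrads are adapted to the leaves $\Sigma_\tau$, with cotriads along the coordinate directions;

ii) the 3-metric is diagonal,

$$
g=\sum_i H_i^2\,(d\sigma^i)^2,\qquad H_i=\phi^2\exp\Big(\tfrac1{\sqrt3}\sum_{\bar a=1,2}\gamma_{\bar ai}\,r_{\bar a}\Big),
\tag{1.1}
$$

where $\sum_i\gamma_{\bar ai}=0$ and $\sum_i\gamma_{\bar ai}\gamma_{\bar bi}=\delta_{\bar a\bar b}$;

iii) the momentum conjugate to $\phi$ vanishes. As in the York basis [3], we read this as the maximal slicing condition ${\rm tr}\,K=0$, which is what Ref. [1] finds at linear order.

Condition i) is algebraic once ii) holds. Ref. [1] solves the constraints of this gauge to first order and obtains the wave equation for $r_{\bar a}$. It has to assume that $r_{\bar a}$ and $\pi_{\bar a}$ integrate to zero along every coordinate line, Eqs. (2.15)–(2.16) there. The non-linear kernels of its Eq. (1.4) are left undetermined.

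Alba and Lusanna later constructed the York canonical basis [3]. They solved the super-momentum constraints up to zero modes, and pointed out a related Gribov-type ambiguity in the shift. They then extended the linearization to matter and to an arbitrary York time [4], as the first step of a formal post-Minkowskian expansion. These works take for granted that the exact space-time admits the gauge.

On the geometrical side, DeTurck and Yang [5] proved that a smooth 3-metric can be diagonalized *locally*. The maximal foliation of small-data space-times is due to Christodoulou and Klainerman (CK) [6]; see Ref. [7] for later developments. The non-linear constraints have long been understood in the conformal approach [8], which does not select 3-coordinates. We know of no earlier proof that ii) and iii) can be imposed together on a general radiating space-time.

In this paper we give such a proof. We put $c=16\pi G=1$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The letters $i,j,k$ always denote *distinct* indices and are not summed implicitly. By a *CK space-time* we mean the development of maximal vacuum data on $\mathbb R^3$ with

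$$
g=\Big(1+\frac{2M}{\langle x\rangle}\Big)\delta+h,\qquad
|\partial^mh|+\langle x\rangle|\partial^mK|\le C_m\langle x\rangle^{-3/2-\eta-m}\quad(m\ge0).
\tag{1.2}
$$

Here $0<\eta<1/2$ is fixed and $|M|+C_0+\dots+C_4\le\varepsilon$, with $\varepsilon$ small. The coordinates $x$ are transported along the normals to the maximal leaves (Appendix A).

Let $\rho_{ij}=(1+(\sigma^i)^2+(\sigma^j)^2)^{1/2}$. A diffeomorphism $x=X(\sigma)$ of $\mathbb R^3$ which puts $g$ in the form (1.1) is called a *normalized chart* if

$$
|X-\sigma|+|\ln H_i|+\rho_{ij}^{5/4}|\partial_iX^j|+\rho_{ij}^{7/4}|\partial_iH_j|\quad\text{is bounded}
\tag{1.3}
$$

and

$$
\begin{aligned}
&X^i-\sigma^i\to0,\quad H_i\to1,\quad \partial_iX^i\to1&&\text{for }\sigma^j\to-\infty,\\
&\partial_iX^j\to0,\quad\partial_iH_j\to0&&\text{for }\sigma^k\to-\infty .
\end{aligned}
\tag{1.4}
$$

These conditions are unaffected by changes of the auxiliary coordinates $x\mapsto x+O_\infty(\langle x\rangle^{-1/2})$, where $O_\infty$ means that each derivative gains one power of decay. They continue to the non-linear theory the one-sided kernels of Eq. (2.12) of Ref. [1].

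Our results, valid for all sufficiently small $\varepsilon$, are the following.

**A)** *Each maximal leaf of a CK space-time has exactly one normalized chart, and this chart depends smoothly on $\tau$. In the coordinates $(\tau,\sigma)\in\mathbb R^4$ the exact 4-metric is*

$$
ds^2=-N^2d\tau^2+\sum_iH_i^2(d\sigma^i+n^id\tau)^2,\qquad
\sup_{\mathbb R^4}\big(|N-1|+|H_i-1|+|n^i|\big)\le C\varepsilon .
\tag{1.5}
$$

**B)** *On each leaf the DO's $r_{\bar a},\pi_{\bar a}$ determine the 3-metric, the extrinsic curvature, the lapse and the shift. The super-momentum constraints and the shift equations are solved by one operator $G[r]$, given by a convergent series. No condition on line integrals is assumed.*

**C)** *The ADM symplectic potential equals $\int d^3\sigma\sum_{\bar a}\pi_{\bar a}\delta r_{\bar a}$, without surface terms. The exact evolution of the DO's is generated by the ADM energy.*

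**D)** *If the data are invariant under the three reflections $x^i\mapsto-x^i$, then on each leaf $H_i=1+M/|\sigma|+O(|\sigma|^{-3/2})$ and $n^i=O(|\sigma|^{-1/2})$, uniformly in the direction.*

There are two difficulties. First, the gauge condition is not elliptic: its characteristic determinant $2\xi_1\xi_2\xi_3$ vanishes on three planes. The coordinates therefore depend on integrals of the curvature over whole coordinate surfaces.

Second, at a late time $\tau$ the curvature has size $\varepsilon/\tau$ on a shell of radius $\tau$ and thickness one. Its integral over a plane is $O(\varepsilon)$, with no decay in $\tau$. A surface of slope $\varepsilon$, however, can follow the shell over an area $\varepsilon^2\tau^2$ and collect an integral $\varepsilon^3\tau$. We must show that the unknown coordinate surfaces do not do this.

The role of surface integrals of the curvature recalls the total curvature condition for global Chebyshev nets in two dimensions [9]. The use of Goursat data for the Lamé equations goes back to Darboux [10], and the hyperbolic treatment of orthogonality by moving frames to Ref. [5].

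In Section II we write the Lamé equations as a Volterra system and as a hyperbolic system. Section III contains the uniform estimate and the construction of the chart. In Section IV we solve the constraints and find the lapse and shift functions, completing A) and B). Section V contains C), D) and the comparison with the linearized theory. The results quoted from the literature are stated in Appendix A, and the facts on Volterra systems are proved in Appendix B.

## II. The Lamé Equations and their Normalized Solutions.

In this Section $g$ is a metric on $\mathbb R^3$ with

$$
g=(1+2M/\langle x\rangle)\,\delta+O_\infty(\langle x\rangle^{-3/2}).
\tag{2.1}
$$

We write $\langle V,Z\rangle=g(V,Z)$, $\nabla_j$ for the covariant derivative along $\partial_jX$, and $I_kf=\int_{-\infty}^{\sigma^k}f\,d\sigma^k$.

### A. The Lamé Equations.

An orthogonal chart has an orthonormal frame $e_i$ and rotation coefficients $\beta_{ij}$ such that

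$$
\partial_iX=H_ie_i,\qquad \nabla_je_i=\beta_{ij}e_j,\qquad
\nabla_ie_i=-\beta_{ji}e_j-\beta_{ki}e_k,\qquad \partial_iH_j=\beta_{ij}H_i .
\tag{2.2}
$$

The $e_j$ component of $[\nabla_k,\nabla_j]e_i$ gives

$$
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}-H_jH_k\,{\rm Ric}(e_i,e_k).
\tag{2.3}
$$

### B. The Volterra Form, Uniqueness and Smoothness.

Put $\xi=X-\sigma$ and let $e_i^a$ be the components of $e_i$ in the coordinates $x$. Summing over $a,b$, Eqs. (2.2) contain

$$
\begin{aligned}
&\partial_j\xi^i=H_je_j^i,\qquad \partial_jH_i=\beta_{ji}H_j,\qquad
\partial_je_i^i=\beta_{ij}e_j^i-H_j\Gamma^i_{ab}e_j^ae_i^b,\\
&\partial_ke_i^j=\beta_{ik}e_k^j-H_k\Gamma^j_{ab}e_k^ae_i^b .
\end{aligned}
\tag{2.4}
$$

In the first line we choose $j=i+1$ mod 3. The fields $\Gamma$ and Ric are evaluated at $\sigma+\xi$. Introduce the unknown

$$
v=\big(\xi^i,\ H_i-1,\ e_i^i-1,\ \rho_{ij}^{5/4}e_i^j,\ \rho_{ij}^{7/4}\beta_{ij}\big).
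$$

Each component $v_\alpha$ obeys one equation among (2.3)–(2.4), along a direction $k(\alpha)$ on which its weight does not depend. By (1.3)–(1.4), a normalized chart gives a bounded solution of

$$
v_\alpha=I_{k(\alpha)}\Psi_\alpha(\sigma,v).
\tag{2.5}
$$

*For bounded $v$, the function $\Psi_\alpha$ and all its derivatives are $O(\langle\sigma^{k(\alpha)}\rangle^{-5/4})$.* To see this, note that

$$
\rho_{ik}\,\rho_{kj}\ge\langle\sigma\rangle\langle\sigma^k\rangle,
\tag{2.6}
$$

and that (2.1) gives

$$
\Gamma=O(\langle\sigma\rangle^{-2}),\qquad \Gamma^j_{ki}=O(\langle\sigma\rangle^{-5/2}),\qquad {\rm Ric}=O(\langle\sigma\rangle^{-3}).
$$

The first line of (2.4) is then immediate. Eq. (2.6) controls $\beta_{ik}\beta_{kj}$ and $\beta_{ik}e_k^j$. The terms with Ric and $\Gamma^j_{ki}$ are controlled because $3=\frac74+\frac54$ and $\frac52=\frac54+\frac54$. Each remaining term of $\Gamma^j_{ab}e_k^ae_i^b$ contains either a factor $e_k^a$ ($a\ne k$) or $e_i^k$, which is $O(\langle\sigma^k\rangle^{-5/4})$, or the factor $e_i^j$, which absorbs the weight. Differentiation worsens none of these bounds.

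Appendix B now shows that *there is at most one normalized chart*. It also shows that, if the chart exists for each member of a smooth family of metrics (2.1), then $v$ is smooth in $\sigma$ and in the parameters, with all derivatives bounded in $\sigma$. Since $H_i=1+I_j(\beta_{ji}H_j)$, we get

$$
H_i-1\ \text{and all its derivatives are }O(\langle\sigma^i\rangle^{-3/4}).
\tag{2.7}
$$

These bounds are only locally uniform in the parameters.

### C. A Symmetric Hyperbolic System.

For the existence proof we replace $g$ by $g_R=\delta+\chi(x/R)(g-\delta)$, where $\chi$ is a cut-off equal to 1 for $|x|\le1$ and to 0 for $|x|\ge2$.

Let $Z=(X,e_1,e_2,e_3)\in\mathbb R^3\times GL(3)$. With respect to $g_R$ impose the twelve equations

$$
\langle\partial_jX,e_i\rangle=0,\qquad\langle\nabla_ke_i,e_j\rangle=0\quad(ijk\text{ cyclic}),\qquad
\partial_1\langle e_a,e_b\rangle=0\quad(a\le b).
\tag{2.8}
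$$

They have the form $l^\alpha(\partial_{k(\alpha)}Z)=0$, where the twelve 1-forms $l^\alpha$ are a coframe on $\mathbb R^3\times GL(3)$. Hence they are equivalent to

$$
\sum_k{\cal A}^k(Z)\,\partial_kZ=0,\qquad {\cal A}^k=\sum_{k(\alpha)=k}l^\alpha\otimes l^\alpha\ge0,\qquad\sum_k{\cal A}^k>0 .
$$

This system is symmetric hyperbolic with respect to $t=\sigma^1+\sigma^2+\sigma^3$. We start it at $t=-7R$ with the trivial data $X=\sigma$, $e_i^a=\delta_i^a$.

Because ${\cal A}^k\ge0$, the energy estimate gives uniqueness in each backward octant. The solution is therefore trivial wherever some $\sigma^i\le-2R$. We regard it as defined on a half-space $\Omega=\{t\le t_1\}$, where it is trivial outside a compact set.

The last of Eqs. (2.8) makes the frame orthonormal, and the second then gives $\nabla_je_i=\beta_{ij}e_j$. For $ijk$ cyclic put $u_i=\langle\partial_kX,e_i\rangle$. The identity $\nabla_j\partial_kX=\nabla_k\partial_jX$ and the first of Eqs. (2.8) give

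$$
\partial_ju_i=-\beta_{ik}u_k .
$$

Thus $u_i=0$ by Appendix B. So $\partial_iX=H_ie_i$, and Eqs. (2.2)–(2.4) hold on $\Omega$. By the continuation principle (Appendix A), the solution extends to all of $\mathbb R^3$ provided $H_i$ and $\beta_{ij}$ stay bounded.

## III. An Estimate Independent of the Radius of the Wave Front.

### A. Shell Metrics.

Fix $\Lambda\ge1$. Let $L\ge1/2$, let $o$ be a point, and let $W\subset\{|x-o|\le\Lambda L\}$ be compact. Let $U$ be a smooth function on the $(L/\Lambda)$-neighbourhood of $W$. Put

$$
d=L+|x-o|,\qquad \mu=\frac{{\bf 1}_W}{L\,\langle U\rangle^{3/2}}+\frac{L}{d^3}.
\tag{3.1}
$$

We call a metric (2.1) an *$\varepsilon$-shell metric* if, for some such choice:

i) $|M|\le\varepsilon$, $|g-\delta|\le\varepsilon$ and $|{\rm Ric}|\le\varepsilon\mu$;

ii) there is a metric connection $\nabla'=\nabla+A$, with $A$ of compact support, whose curvature $F$ satisfies, together with $A$,

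$$
|A|\le\varepsilon\mu,\qquad |F|\le\varepsilon\mu/L;
$$

iii) on the domain of $U$ we have $\nabla U=\kappa Y$, where

$$
|\nabla Y-{\rm Id}|\le\varepsilon,\qquad |Y|\le\Lambda L,\qquad (\Lambda L)^{-1}\le\kappa\le\Lambda/L .
$$

For a function $b\ge0$ of two real variables we use the Schur norm

$$
\|b\|=\max\Big(\sup_x\int b(x,y)\,dy,\ \sup_y\int b(x,y)\,dx\Big).
$$

It is submultiplicative under composition of kernels, and it bounds the operator norm on both $L^1$ and $L^\infty$. We put

$$
b_{ij}(\sigma^i,\sigma^j)=\sup_{\sigma^k}|\beta_{ij}|,\qquad B=\max_{i\ne j}\|b_{ij}\|.
$$

This Section proves the following statement.

*There are $\varepsilon_0$ and $C$, depending on $\Lambda$ but not on $L$, such that every $\varepsilon$-shell metric with $\varepsilon\le\varepsilon_0$ has a normalized chart with*

$$
B+\sup|H_i-1|\le C\varepsilon,\qquad \tfrac12|\sigma-\sigma'|\le|X(\sigma)-X(\sigma')|\le2|\sigma-\sigma'| .
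\tag{3.2}
$$

*Moreover, for every continuous $f$ with $|f|\le\mu$ and every plane $S=\{\sigma^i={\rm const}\}$,*

$$
\int_S|f\circ X|\,d^2\sigma\le C .
\tag{3.3}
$$

### B. The Maximal Leaves Carry Shell Metrics.

We use Eqs. (A.2)–(A.4) for $\tau\ge0$. Negative times follow by time reversal. Put

$$
W=\{|u|\le L/8\},\qquad W'=\{|u|\le L/4\},\qquad U=-u,\qquad Y=\ell\nu .
$$

By (A.2), $\ell=L-(1+O(\varepsilon))u$. Hence $W'$ lies in the exterior region. Outside $W$ we have $|K|\le C\varepsilon\ell^{-2}$ and $|{}^4R|\le C\varepsilon\ell^{-3}$.

On $W'$, Eq. (A.2) gives $\partial_\tau u\ge1/2$ and $\partial_\tau(u/L)>0$. A line $x={\rm const}$ therefore crosses $W'$ at most once, and along it

$$
\int|K|\,d\tau\le C\varepsilon\Big(\int\langle u\rangle^{-3/2}du+\int L^{-2}d\tau\Big)\le C\varepsilon .
$$

Since $\partial_\tau g=-2NK$, we get $|g-\delta|\le C\varepsilon$ for all times.

By the Gauss equation, the sphere bounding the interior region has curvature comparable to $L^{-2}$. So it, and the region it encloses, have diameter at most $CL$. Choose $o$ in that region. Following the integral curves of $-\nu$ we find $d\le C\ell$ everywhere. Conditions i) and iii) now follow from (A.2)–(A.4) and $|{\rm Ric}|\le C(|{}^4R|+|K|^2)$. We also obtain

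$$
|K|\le C\varepsilon L/d^2,\qquad |{}^4R|+|\nabla N||K|\le C\varepsilon\mu .
\tag{3.4}
$$

For ii), let $\chi_0$ be a cut-off equal to 1 on $[-\frac18,\frac18]$ and supported in $(-\frac14,\frac14)$. Define

$$
A_VZ=\chi_0(u/L)\,\big[K(V,Z)\,\nu-\langle\nu,Z\rangle K(V)\big].
\tag{3.5}
$$

This is skew in $Z$, and $|A|\le C\varepsilon\mu$. In $F$ the derivatives of $K$ occur only through the Codazzi combination

$$
{\cal C}=(\nabla_VK)(V')-(\nabla_{V'}K)(V)=-{}^4R(V,V')T .
$$

Outside $W$ every term of $F$ is thus $O(\varepsilon d^{-3})$. On $W$ we have $|\nabla\nu|+|K|\le C/L$, so that

$$
F(V,V')Z={}^3R(V,V')Z+\langle{\cal C},Z\rangle\nu-\langle\nu,Z\rangle{\cal C}+O(|K|/L).
$$

For unit vectors $Z,Z'$ orthogonal to $\nu$, the Gauss equation turns this into

$$
\begin{aligned}
\langle F(V,V')Z,Z'\rangle&=\langle{}^4R(V,V')Z,Z'\rangle+O(|K|/L),\\
\langle F(V,V')\nu,Z'\rangle&=\langle{}^4R(V,V')(T+\nu),Z'\rangle+O(|K|/L).
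\end{aligned}
$$

In a null frame, these components contain the ingoing vector $T-\nu$ at most once. The slowly decaying component $\underline\alpha$ is therefore absent, and (A.3) gives $|F|\le C\varepsilon\mu/L$.

Thus *every maximal leaf carries a $C\varepsilon$-shell metric, with $C$ and $\Lambda$ independent of $\tau$.*

### C. The Rotation Coefficients.

Let $g$ be an $\varepsilon$-shell metric. For $R\le|x|\le2R$ the curvature of $g_R$ is at most $C|M|R^{-3}+C_gR^{-7/2}$. So, for all large $R$, $g_R$ satisfies i)–iii) with $C\varepsilon$ in place of $\varepsilon$.

Consider the solution of Section II C on $\Omega$, with all suprema and integrals restricted to $\Omega$. Then $B$ is continuous in $t_1$ and vanishes initially. Assume $B,\varepsilon\le\delta_0$, with $\delta_0$ small and depending only on $\Lambda$. We shall deduce $B\le C\varepsilon$.

From $H_j=1+I_i(\beta_{ij}H_i)$ we get $|H_j-1|\le2B$. The Euclidean singular values of $dX$ are therefore $1+O(\delta_0)$. Any two points of $\Omega$ lie in a cube contained in $\Omega$ whose side is comparable to their distance. John's theorem (Appendix A) then gives the second inequality in (3.2) on $\Omega$. It follows that

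$$
\mu\le C/L,\qquad\int_{\rm line}\mu\le C,\qquad\int_{\rm plane}L\,d^{-3}\le C
\tag{3.6}
$$

for all coordinate lines and planes. Here and below, composition with $X$ is understood. Define

$$
J=\sup_{\rm planes}\int\mu\,d^2\sigma .
$$

So far we know only $J\le CL$. Integration of (2.3) gives

$$
b_{ij}\le\int b_{ik}\,b_{kj}\,d\sigma^k+C\int|{\rm Ric}|\,d\sigma^k,
\tag{3.7}
$$

and taking Schur norms we get

$$
B\le B^2+C\varepsilon J .
\tag{3.8}
$$

It remains to bound $J$ independently of $L$.

### D. The Coordinate Surfaces Do Not Follow the Wave Front.

By symmetry it suffices to consider $S=\Omega\cap\{\sigma^1={\rm const}\}$.

**1) A comparison frame.** Along $S$, let $E_a$ be the orthonormal frame which is Cartesian for $\sigma^3\le-2R$ and satisfies $\nabla'_3E_a=0$. Since $\nabla'_3\nabla'_2E_a=F(\partial_3X,\partial_2X)E_a$, condition ii) and (3.6) give

$$
|\nabla'_2E_a|\le f_0(\sigma^2):=\frac{C\varepsilon}{L}\int\mu\,d\sigma^3,\qquad
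\sup f_0\le\frac{C\varepsilon}L,\qquad\int f_0\,d\sigma^2\le\frac{C\varepsilon J}{L}.
\tag{3.9}
$$

In particular $|\nabla_2E_a|+|\nabla_3E_a|\le C\varepsilon/L$. Also $|\nabla_3e_a|\le|\beta_{13}|+|\beta_{23}|$, so integration in $\sigma^3$ gives

$$
|e_a-E_a|\le C(B+\varepsilon).
\tag{3.10}
$$

**2) The tilt of $S$ is small in the mean.** Put $y_a=\langle e_a,E_1\rangle$ for $a=2,3$. By (2.2),

$$
\partial_3y_2=\beta_{23}\,y_3+O(\varepsilon\mu),\qquad
\partial_2y_3=\beta_{32}\,y_2+O(\varepsilon\mu+f_0).
$$

Both $y_a$ vanish when $\sigma^2\le-2R$ or $\sigma^3\le-2R$. The bounded functions $f_2(\sigma^2)=\sup_{\sigma^3}|y_2|$ and $f_3(\sigma^3)=\sup_{\sigma^2}|y_3|$ thus satisfy

$$
f_2\le\int b_{23}f_3\,d\sigma^3+C\varepsilon\!\int\!\mu\,d\sigma^3,\qquad
f_3\le\int b_{32}f_2\,d\sigma^2+C\varepsilon\!\int\!\mu\,d\sigma^2+\frac{C\varepsilon J}L .
$$

Use the norm

$$
\|f\|_*=\inf\{\|f'\|_{L^1}+L\|f''\|_{L^\infty}:\ f=f'+f''\}.
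$$

It is monotone on non-negative functions, and the kernels $b_{23},b_{32}$ act on it with norm at most $B\le1/2$. Hence $\|f_2\|_*+\|f_3\|_*\le C\varepsilon J$. In particular

$$
\int_{\cal I}f_a\le C\varepsilon J\quad\text{for every interval ${\cal I}$ of length at most }L.
\tag{3.11}
$$

**3) Convexity of the front.** By (3.2), the part of $S$ mapped into $W$ is covered by at most $C$ squares of side $cL$. For small $c$ their intersections with $S$ are mapped into the domain of $U$. Let $Q$ be one such intersection, a closed convex set. On $Q$ define

$$
m=(\langle Y,E_2\rangle,\langle Y,E_3\rangle).
$$

By iii), (3.9) and (3.10), $\partial_bm^a=\delta^a_b+O(B+\varepsilon)$ for $a,b\in\{2,3\}$. So $m-\sigma$, with $\sigma=(\sigma^2,\sigma^3)$, has Lipschitz constant at most $1/10$. Extend $m-\sigma$ to the plane by composing it with the nearest-point projection on $Q$. By the contraction principle the extended $m$ has a zero $\sigma_0$.

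Use polar coordinates $\sigma=\sigma_0+s\omega$, $|\omega|=1$. Then $|m-s\omega|\le s/10$. The velocity $\dot X=\sum_{a=2,3}\omega^aH_ae_a$ has components $\omega+O(B+\varepsilon)$ along $E_2,E_3$. Its component along $E_1$ is bounded by $2(|\omega^2|f_2+|\omega^3|f_3)$. Therefore, inside $Q$,

$$
\frac{dU}{ds}=\kappa\langle Y,\dot X\rangle\ \ge\ \frac{s}{2\Lambda L}-C\big(|\omega^2|f_2+|\omega^3|f_3\big).
\tag{3.12}
$$

Multiply by $\langle U\rangle^{-3/2}\le1$ and integrate over the segment in which the ray meets $Q$. The left side gives at most $\int_{\mathbb R}\langle U\rangle^{-3/2}dU$, whether or not $U$ is monotone. The last term is bounded by (3.11). Thus

$$
\frac1L\int\langle U\rangle^{-3/2}s\,ds\le C(1+\varepsilon J).
$$

Integrating over $\omega$, summing over the squares and using (3.6), we obtain

$$
J\le C(1+\varepsilon J).
\tag{3.13}
$$

Since $J$ is finite, $J\le2C$ for small $\varepsilon$. Eq. (3.8) then gives $B\le C\varepsilon<\delta_0/2$. By continuity in $t_1$ this holds as long as the solution exists.

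Finally, (3.6) and (3.7) give $\sup|\beta|\le B\sup|\beta|+C\varepsilon$. So the solution $X_R$ extends to $\mathbb R^3$. By (3.2) it is injective with open and closed image, hence a diffeomorphism.

### E. Removal of the Cut-Off.

In this Subsection the constants may depend on $g$, but not on $R$. Let $\sigma_*=X_R^{-1}(0)$ and, for the moment, centre all weights at $\sigma_*$. By (3.2), $\langle X_R\rangle$ is comparable to $\langle\sigma-\sigma_*\rangle$. The last term of (3.7) is then at most $C\rho_{ij}^{-2}$.

Multiply (3.7) by $\langle\sigma^i-\sigma^i_*\rangle^2$, attach this weight to $b_{ik}$, and take the supremum over $\Omega$ and over the indices. The resulting finite number $P$ obeys $P\le BP+C$. The same argument works for $\langle\sigma^j-\sigma^j_*\rangle^2$, attached to $b_{kj}$. Hence $|\beta_{ij}|\le C\rho_{ij}^{-2}$.

Since $H_i$ and $e_i$ are bounded, the estimates of Section II B give

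$$
\big|\partial_k(\rho_{ij}^{5/4}e_i^j)\big|\le C\langle\sigma^k-\sigma_*^k\rangle^{-5/4}\Big(1+\max_{a\ne b}\rho_{ab}^{5/4}|e_a^b|\Big).
$$

By Appendix B, $|e_i^j|\le C\rho_{ij}^{-5/4}$. Then $\xi^i=I_j(H_je_j^i)$ is bounded, and so is $\sigma_*=-\xi(\sigma_*)$. We may therefore centre the weights at the origin again.

The solutions $v_R$ of (2.5) are now uniformly bounded. The bounds on $\Psi$ are uniform in $R$, so all derivatives of $v_R$ are uniformly bounded too. A subsequence converges locally with all derivatives.

The limit satisfies (2.2) and (1.3). By dominated convergence it satisfies the integrated Eqs. (2.3)–(2.4), for both choices of $j$ in the first line, and hence (1.4). The bounds (3.2)–(3.3) pass to the limit, the integral ones by Fatou's lemma. This proves the statement of Section III A.

Together with Sections II B and III B, this proves A) except for the bound on the shift.

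## IV. The Exact Solution of the Constraints and the Lapse and Shift Functions.

From now on $ijk$ is cyclic in all formulas containing $s_k,\theta_k,\lambda_k$ or $p_k$. The frame components of the ADM momentum density are $\Pi_{(ab)}=-\phi^6K(e_a,e_b)$. Since ${\rm tr}\,K=0$, we may define $\pi_{\bar a}$ and $p_k$ by

$$
\Pi_{(ii)}=\frac{\sqrt3}2\sum_{\bar a}\gamma_{\bar ai}\pi_{\bar a},\qquad\Pi_{(ij)}=p_k .
\tag{4.1}
$$

By (A.1) and Section II B, these functions and all their derivatives are $O(\langle\sigma\rangle^{-5/2})$.

### A. The Green Operator.

Call a smooth vector field $\zeta$ *normalized* if $\zeta^i$ and $\rho_{ij}^{5/4}\partial_j\zeta^i$ are bounded, $\zeta^i\to0$ for $\sigma^j\to-\infty$, and $\partial_j\zeta^i\to0$ for $\sigma^k\to-\infty$.

Let $s_1,s_2,s_3$ and all their derivatives be $O(\langle\sigma\rangle^{-5/2})$. *The equations $\frac12({\cal L}_\zeta g)(e_i,e_j)=s_k$ have exactly one normalized solution $\zeta=G[r]s$, and $G[r]$ does not depend on $\phi$.*

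Indeed, the equations say that for some functions $\theta_k$

$$
\partial_j\zeta^i=\frac{H_j}{H_i}(s_k+\theta_k),\qquad\partial_k\zeta^i=\frac{H_k}{H_i}(s_j-\theta_j).
\tag{4.2}
$$

Put $D_k=H_k^{-1}\partial_k$ and

$$
\lambda_k=D_k\ln(H_j/H_i)=\beta_{kj}/H_j-\beta_{ki}/H_i .
$$

The integrability conditions of (4.2) are

$$
(D_k+\lambda_k)(s_k+\theta_k)=(D_j-\lambda_j)(s_j-\theta_j).
$$

With $a_k=D_k\theta_k+\lambda_ks_k$ and $c_k=D_ks_k+\lambda_k\theta_k$ they read $a_j+a_k=c_j-c_k$. These three equations are equivalent to $a_i=c_k-c_j$. With the normalization they become

$$
\theta={\cal V}\theta+\theta^{(0)},\qquad
\begin{aligned}
({\cal V}\theta)_i&=I_i\big[H_i(\lambda_k\theta_k-\lambda_j\theta_j)\big],\\
\theta^{(0)}_i&=I_i\big[H_i(D_ks_k-D_js_j-\lambda_is_i)\big].
\end{aligned}
\tag{4.3}
$$

By (2.6) and $\beta_{ij}=O(\rho_{ij}^{-7/4})$, this is a linear system of the type of Appendix B for the unknowns $\rho_{jk}^{5/4}\theta_i$. Hence

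$$
\theta=\sum_{m\ge0}{\cal V}^m\theta^{(0)},\qquad
(G[r]s)^i=I_j\Big[\frac{H_j}{H_i}(s_k+\theta_k)\Big],
\tag{4.4}
$$

and the series converges geometrically in the weighted supremum norm. The second of Eqs. (4.2) follows by integrating the integrability condition in $\sigma^j$. Only the ratios $H_i/H_j$ occur in (4.3)–(4.4), so $G$ depends only on $r_{\bar a}$.

### B. The Shift Functions.

The shift is defined by $\partial_\tau X=\sum_in^i\partial_iX$, and it is bounded on each leaf. Differentiating this relation in $\sigma^j$ and projecting on $e_i$ gives

$$
H_i\partial_jn^i=H_j\big\langle(\partial_\tau-n\cdot\partial)e_j,\,e_i\big\rangle,
$$

where the derivatives act on the components $e_j^a$. Together with $H_in^i=\langle\partial_\tau X,e_i\rangle$ and the differentiated Eqs. (2.5), this shows that $n$ is normalized.

The tensor $\partial_\tau(X^*g)=X^*(-2NK)+{\cal L}_nX^*g$ is diagonal. Therefore

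$$
n=G[r]s,\qquad s_k=NK(e_i,e_j)=-N\phi^{-6}p_k .
\tag{4.5}
$$

In particular, the normalization leaves no zero mode in the shift.

We now bound $n$ uniformly in $\tau$. Let $\Theta$ be the largest Schur norm of the functions $\sup_{\sigma^i}|\theta_i|$. It is finite because $\theta_i=O(\rho_{jk}^{-5/4})$.

In $({\cal V}\theta)_i$, the term $\beta_{ki}\theta_k$ is a composition of kernels. The term $\beta_{kj}\theta_k$ is at most $Cb_{kj}\Theta$ after integration in $\sigma^i$. The terms with $\theta_j$ are of the same two kinds. So ${\cal V}\theta$ contributes at most $CB\Theta$ to $\Theta$.

By the Codazzi equation,

$$
|D_ks_k-D_js_j-\lambda_is_i|\le C\big(|{}^4R|+|\nabla N||K|+|\beta||K|\big).
$$

By (3.3) and (3.4), the first two terms have plane integrals at most $C\varepsilon$. On a coordinate square of side $l$ we have $\int|\beta|\le CBl$. Summing over dyadic squares and using (3.4), the plane integrals of the last term are at most

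$$
C\sum_{m\ge0}\varepsilon L\,(2^mL)^{-2}\,B\,2^mL\le C\varepsilon .
$$

Thus $\Theta\le CB\Theta+C\varepsilon$, so $\Theta\le C\varepsilon$. The line integrals of $|K|$ are also at most $C\varepsilon$, by (3.4). Eq. (4.4) gives $|n^i|\le C\varepsilon$, which completes the proof of A).

### C. The Super-Momentum Constraints.

Take any smooth $s_k$ of compact support and put $\zeta=G[r]s$. Contract the constraint $\nabla_a\Pi^{ab}=0$ with $\zeta$ and integrate over a large ball. The boundary term tends to zero, because $\zeta$ is bounded and $\Pi=O(\langle\sigma\rangle^{-5/2})$. Using $\frac12({\cal L}_\zeta g)(e_i,e_i)=\partial_i\zeta^i+\zeta\cdot\partial\ln H_i$, we obtain

$$
\int d^3\sigma\sum_kp_ks_k=-\frac14\lim_{R\to\infty}\int_{|\sigma|<R}\!d^3\sigma\sum_{\bar a}\pi_{\bar a}\Big(\sqrt3\sum_i\gamma_{\bar ai}\,\partial_i\zeta^i+\zeta\cdot\partial r_{\bar a}\Big).
\tag{4.6}
$$

Since $s$ is arbitrary, *Eqs. (4.4) and (4.6) give the off-diagonal momenta in terms of the DO's alone.* This is the exact counterpart of Eq. (2.14) of Ref. [1].

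### D. The Super-Hamiltonian Constraint and the Lapse Function.

With $\hat g=\phi^{-4}g$, the constraint ${}^3R=|K|^2$ is the Lichnerowicz equation

$$
-8\hat\triangle\phi+\hat R\,\phi=\Big(\frac34\sum_{\bar a}\pi_{\bar a}^2+2\sum_kp_k^2\Big)\phi^{-7}.
\tag{4.7}
$$

By (4.6), its coefficients depend only on the DO's. By (1.5) and (2.7), our $\phi$ has bounded logarithm and tends to 1 at infinity along the diagonal $\sigma^1=\sigma^2=\sigma^3$. *It is the only solution with these two properties.*

Indeed, if $\psi\phi$ is another one, then

$$
8\triangle_g\psi=|K|^2(\psi-\psi^{-7})=O(\langle x\rangle^{-5}).
$$

So $\psi$ is the sum of a potential vanishing at infinity and a bounded harmonic function. The latter is constant [11], and the behaviour on the diagonal makes the constant equal to 1. The maximum principle excludes a maximum above 1 and a minimum below 1. Hence $\psi=1$.

The same argument shows that $N$ is the only bounded solution of $\triangle_gN=|K|^2N$ tending to 1 along the diagonal. The DO's thus determine successively $p_k$, $\phi$, $N$ and $n^i$. This proves B).

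## V. The Hamilton Equations and the Comparison with the Linearized Theory.

### A. The Symplectic Potential and the Hamilton Equations.

Consider a family of CK space-times depending smoothly on a parameter $z$, in the sense that (A.1) may be differentiated in $z$. Let $\delta$ stand for $\partial_z$ or $\partial_\tau$. By Section II B the field $\zeta=\delta X\circ X^{-1}$ is bounded, and

$$
\delta(X^*g)=X^*(\delta g+{\cal L}_\zeta g).
$$

Contract this identity with the momentum and integrate. The left side gives $2\sum_i\Pi_{(ii)}\delta\ln H_i=\sum_{\bar a}\pi_{\bar a}\delta r_{\bar a}$. The term with $\zeta$ integrates to zero, as in Section IV C. Hence

$$
\int d^3x\;\Pi^{ab}\,\delta g_{ab}=\int d^3\sigma\sum_{\bar a}\pi_{\bar a}\,\delta r_{\bar a}.
\tag{5.1}
$$

The left integrand is $O(\langle x\rangle^{-7/2})$. By (2.7), the right one is $O(\langle\sigma\rangle^{-5/2}\sum_i\langle\sigma^i\rangle^{-3/4})$. Both bounds are integrable, and both hold for the $\tau$- and $z$-derivatives as well.

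We may therefore differentiate (5.1) under the integral sign and antisymmetrize in $\tau,z$. With (A.5) this yields

$$
\partial_zE_{ADM}=\int d^3\sigma\sum_{\bar a}\big(\partial_\tau r_{\bar a}\,\partial_z\pi_{\bar a}-\partial_\tau\pi_{\bar a}\,\partial_zr_{\bar a}\big).
\tag{5.2}
$$

These are the Hamilton equations, in variational form, on the reduced phase space. This proves C).

For completeness we give their explicit form. In the coordinates $x$ we have $\partial_\tau g=-2NK$ and $\partial_\tau\Pi^a{}_b=\sqrt g\,(\nabla^a\nabla_bN-N\,{\rm Ric}^a{}_b)$. Adding the Lie derivatives along $n$ and using (4.2), we get

$$
\begin{aligned}
\partial_\tau r_{\bar a}&=\tfrac32N\phi^{-6}\pi_{\bar a}+\sqrt3\sum_i\gamma_{\bar ai}\partial_in^i+n\cdot\partial r_{\bar a},\\
\partial_\tau\pi_{\bar a}&=\partial\cdot(n\,\pi_{\bar a})+\tfrac2{\sqrt3}\sum_i\gamma_{\bar ai}\Big[\phi^6(\nabla\nabla N-N\,{\rm Ric})(e_i,e_i)+2(p_j\theta_j-p_k\theta_k)\Big].
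\end{aligned}
\tag{5.3}
$$

Here $\theta$ belongs to the shift (4.5). By B), the right sides are functionals of the DO's only.

### B. The Linearized Theory.

For $r_{\bar a}=0$ we have ${\cal V}=0$, and (4.4) reduces to

$$
(G[0]s)^i=I_js_k+I_ks_j-I_jI_k\,\partial_is_i .
\tag{5.4}
$$

These are the kernels (2.12) of Ref. [1].

Let a family start from Minkowski space-time at $z=0$, and put $h=\partial_zg|_{z=0}$. The linearized ADM equations give $(\partial_\tau^2-\triangle)h=-{\cal L}_V\delta$, with $V_a=\partial^bh_{ab}-\frac12\partial_a{\rm tr}\,h$.

The first-order diagonal metric is $h+{\cal L}_\zeta\delta$, where $\zeta$ is given by (5.4) with $s_k=-h_{ij}/2$. The integrals converge by (A.1). This linear map of $h$ commutes with derivatives and annihilates ${\cal L}_V\delta$. So the first-order DO's satisfy $\Box r_{\bar a}=0$, as in Ref. [1], whether or not their line integrals vanish.

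### C. Direction-Independent Boundary Conditions.

For general data the limits (1.4) cannot also be imposed at $+\infty$. To see this, take $h$ of compact support with $\int(\partial_1h_{23}-\partial_2h_{13})\,dx^3\not\equiv0$. Consider the time-symmetric vacuum data conformal to $\delta+zh$. By Section II B and (5.4), for $\sigma^3$ beyond the support of $h$,

$$
\partial_2X^1=\frac z2\int(\partial_1h_{23}-\partial_2h_{13})\,d\sigma^3+O(z^2),
$$

uniformly in $\sigma^3$. For small $z\neq0$ this does not tend to zero on every line. An orthogonal chart with $X-\sigma=O_\infty(\langle\sigma\rangle^{-1/2})$ would be normalized, so by uniqueness there is none.

Suppose now that the data, and hence the development, have the three reflection symmetries. Assign the following parities:

- $\xi^i$ and $\beta_{ij}$ are odd in $\sigma^i$;
- $e_i^j$ is odd in $\sigma^i$ and in $\sigma^j$;
- all other dependences are even.

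Each unknown of (2.5) is then even in its own integration variable, while its integrand is odd in that variable. Since $I_k$ maps odd integrable functions to even ones, the Picard iteration starting at $v=0$ preserves these parities. After multiplying $\Psi$ by an even cut-off in $v$, equal to 1 on the range of the solution, the iteration converges to the solution (Appendix B). It therefore suffices to work in the octant where all $\sigma^i\le0$. There $I_k\langle\sigma\rangle^{-p-1}\le C\langle\sigma\rangle^{-p}$ for $p>0$.

The chart $X$ is also normalized for the conformal metric

$$
\tilde g=g/(1+2M/\langle x\rangle)=\delta+O_\infty(\langle x\rangle^{-3/2}).
$$

In the octant, (2.3) and (2.6) give first $\tilde\beta=O(\langle\sigma\rangle^{-7/4})$. Inserting this again in (2.3) gives $\tilde\beta=O(\langle\sigma\rangle^{-5/2})$. Eqs. (2.4) then yield

$$
\tilde H_i-1=O(\langle\sigma\rangle^{-3/2}),\qquad\tilde e_i^j=O(\langle\sigma\rangle^{-3/2}),\qquad\xi=O(\langle\sigma\rangle^{-1/2}).
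$$

The same steps applied to the $\tau$-derivatives give $\partial_\tau X=O(\langle\sigma\rangle^{-1/2})$. This proves D).

These are the rates required of the cotriads and the shift in Eq. (1.2) of Ref. [1]. The faster decay required there of the lapse does not survive beyond linear order: $\triangle_gN=|K|^2N$ produces a $1/|x|$ term whenever $K\not\equiv0$.

## VI. Conclusions.

The radiation gauge of Ref. [1], with the normalization (1.3)–(1.4), is a complete gauge fixing of the exact vacuum theory on the CK space-times (1.2). It covers the whole space-time. By (1.5), the lines $\sigma={\rm const}$ remain time-like forever. The constraints are solved by Eqs. (4.4), (4.6) and (4.7), and the non-linear waves obey the closed Hamiltonian system (5.3).

Three limitations remain. The data must be small. Without symmetry the $H_i$ need not tend to 1 along the coordinate planes, although the geometry is asymptotically flat. Finally, we have shown that the DO's separate the Cauchy data and carry the symplectic structure, but we have not characterized which pairs of functions occur as DO's.

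The estimate of Section III uses Einstein's equations only through conditions i)–iii) of Section III A. An extension of the existence of the chart to matter, or to a non-zero York time as in Ref. [4], therefore reduces to checking these conditions and the fall-off (2.1).

## Appendix A: Results Taken from the Literature.

**1) CK space-times.** For small $\varepsilon$, the data (1.2) satisfy the hypotheses of the main theorem of Ref. [6]. Their development has a global maximal foliation, with unit normal $T$ and

$$
ds^2=-N^2d\tau^2+g_{ab}\,dx^adx^b,\qquad \partial_\tau g=-2NK,\qquad \triangle_gN=|K|^2N .
$$

By the standard propagation of regularity and fall-off, on bounded time intervals and together with all $\tau$-derivatives,

$$
g-\Big(1+\frac{2M}{\langle x\rangle}\Big)\delta=O_\infty(\langle x\rangle^{-3/2}),\qquad K=O_\infty(\langle x\rangle^{-5/2}),\qquad N-1=O_\infty(\langle x\rangle^{-1}).
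\tag{A.1}
$$

For $\tau\ge0$ we use a weakened form of the pointwise estimates of Theorem 10.2.1 of Ref. [6]. There is an optical function $u$, increasing to the future, whose level sets cut $\Sigma_\tau$ in spheres of area radius $\ell$ and outward unit normal $\nu$. Let $L(\tau)$ be the radius of the sphere $u=0$, with $L(0)=1+O(\varepsilon)$. The function $u$ is defined in the exterior region $\ell\ge L/2$. In the remaining interior region we put $\ell=L/2$.

Everywhere $|N-1|+\ell|\nabla N|\le C\varepsilon$. In the exterior region

$$
\big||\nabla u|-1\big|+|dL/d\tau-1|+|\nabla(\ell\nu)-{\rm Id}|\le C\varepsilon .
\tag{A.2}
$$

The last bound restates two estimates: the second fundamental form of the spheres is $\ell^{-1}({\rm Id}+O(\varepsilon))$, and the tangential gradient of $\ln|\nabla u|$ is $O(\varepsilon/\ell)$.

Let $\underline\alpha={}^4R(\cdot,T-\nu,\cdot,T-\nu)$, restricted to the spheres, and let ${}^4R'$ denote any other null component of the curvature. In the exterior region

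$$
|K|\le C\varepsilon\Big(\frac1{\ell\langle u\rangle^{3/2}}+\frac1{\ell^2}\Big),\qquad
|\underline\alpha|\le\frac{C\varepsilon}{\ell\langle u\rangle^{5/2}},\qquad
|{}^4R'|\le C\varepsilon\Big(\frac1{\ell^2\langle u\rangle^{3/2}}+\frac1{\ell^3}\Big).
\tag{A.3}
$$

In the interior region

$$
|K|\le C\varepsilon L^{-2},\qquad|{}^4R|\le C\varepsilon L^{-3}.
\tag{A.4}
$$

**2) The variation of the energy** [12]. For a smooth family of solutions obeying (A.1), with $\Pi^{ab}=-\sqrt g\,K^{ab}$ and $E_{ADM}=16\pi M$,

$$
\partial_zE_{ADM}=\int d^3x\,\big(\partial_\tau g_{ab}\,\partial_z\Pi^{ab}-\partial_\tau\Pi^{ab}\,\partial_zg_{ab}\big).
\tag{A.5}
$$

**3) John's theorem** [13]. Let a $C^1$ map of a cube of side $l$ into $\mathbb R^3$ have singular values in $[1-\delta,1+\delta]$, with $\delta$ small. Then it differs from a Euclidean isometry by at most $C\delta l$, with $C$ universal.

**4) The continuation principle** [14]. A quasi-linear symmetric hyperbolic system has a unique local smooth solution. The solution continues as long as it stays in a compact part of the state space and its first derivatives stay bounded. In Section II C we apply this to a compactly supported perturbation of the trivial solution, using finite speed of propagation.

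## Appendix B: Volterra Systems.

Assign to each component of $v=(v_\alpha)$ a direction $k(\alpha)$, and put $|v|=\max_\alpha|v_\alpha|$. Let $\Psi_\alpha(\sigma,v)$ be smooth, possibly depending on parameters. Assume that it and all its derivatives are $O(\langle\sigma^{k(\alpha)}\rangle^{-5/4})$ for bounded $v$. Then:

a) *If $v$ is bounded on backward octants and $|v_\alpha|\le a+I_{k(\alpha)}\big(c\,\langle\sigma^{k(\alpha)}\rangle^{-5/4}|v|\big)$, then $|v|\le C(c)\,a$.*

b) *The system $v_\alpha=I_{k(\alpha)}\Psi_\alpha(\sigma,v)$ has at most one bounded continuous solution. If the bound on $\partial_v\Psi$ holds for all $v$, it has one, and the Picard iteration converges to it geometrically.*

c) *A bounded solution is smooth. Its derivatives are bounded in terms of $\sup|v|$ and the bounds on $\Psi$. If it exists for all values of the parameters, it depends smoothly on them in the supremum norm, as do its derivatives.*

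To prove this, let

$$
\Phi(\sigma)=\sum_k\int_{-\infty}^{\sigma^k}\langle s\rangle^{-5/4}ds .
$$

This function is bounded, and

$$
I_k\big(c\,\langle\sigma^k\rangle^{-5/4}e^{2c\Phi}\big)\le\tfrac12\,e^{2c\Phi}.
$$

So the integral operator in a) has norm at most $1/2$ for $\sup e^{-2c\Phi}|v|$, a norm equivalent to the supremum norm. This holds on $\mathbb R^3$ and on each backward octant. Statements a) and b) follow.

For c), the map $v\mapsto v-I\Psi(\cdot,v)$ is smooth on the space of bounded continuous functions. Its differential is invertible by the same estimate. The implicit function theorem gives a smooth local branch of solutions, which by b) is the given one.

Finally, $v(\cdot+\sigma')$ solves the system with $\Psi(\cdot+\sigma',v)$. We may thus include $\sigma'\in\mathbb R^3$ among the parameters, which gives smoothness in $\sigma$. The bounds follow inductively by differentiating the equation and applying a).
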